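\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MVol}{\operatorname{MultiVol}}

\title{A short proof of the volume estimate for amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T20, 32A60; Secondary 52A39, 14P25}
\keywords{Amoebas, coamoebas, multivolume, mixed volume, Hausdorff measure}

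\begin{document}

\begin{abstract}
Let $V\subset(\C^*)^n$ be a smooth complete intersection of dimension $k\le n/2$. Nisse has bounded the $2k$-dimensional volume of its amoeba from below by the volumes of the coordinate projections, and from above by a sum of mixed volumes times $\pi^{2k}/|\Gamma|$, where $\Gamma$ is a finite group of symmetries. We give a short proof of these bounds which takes place entirely on $V$. It needs the area formula for smooth maps and Bernstein's theorem, but no rectifiable sets, no Sard's theorem, no transversality argument and no theory of fixed point sets. It also applies to singular varieties. We then derive the divisibility of the fibres of the projected amoeba maps by $2|\Gamma|$, for $k\ge2$, from a count of arcs.
\end{abstract}

\maketitle

\section{Introduction}

The amoeba of an algebraic variety $V\subset(\C^*)^n$, in the sense of Gelfand, Kapranov and Zelevinsky \cite[Chapter 6]{GKZ94}, is the set $\A(V)\subset\R^n$ of the points $\Log z=(\log|z_1|,\dots,\log|z_n|)$ with $z\in V$. In this paper $V$ has pure dimension $k$, with $1\le k\le n/2$, and the quantity to be estimated is the Hausdorff measure $\Hm^{2k}(\A(V))$.

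For a plane curve, Passare and Rullg{\aa}rd \cite{PR04} bounded it by $\pi^2$ times the area of the Newton polygon, and Mikhalkin and Rullg{\aa}rd \cite{MR01} determined the case of equality. Madani and Nisse proved finiteness in higher dimension \cite{MN13} and compared the volume of the amoeba with that of the coamoeba \cite{MN15}. For $n=2k$, Mikhalkin \cite{Mik17} obtained an explicit bound by taking arguments modulo $\pi$ and intersecting $V$ with translates of its complex conjugate. Nisse \cite{Nis26a} has recently carried this method over to all $n\ge2k$, and he gives related bounds through projections in \cite{Nis26b}. Our purpose is to simplify the proof of the main estimate of \cite{Nis26a}, which we now state.

Let $V=\{f_1=\dots=f_{n-k}=0\}$ be a smooth complete intersection, so that the $f_m$ are Laurent polynomials with independent differentials along $V$, and let $\Delta_m\subset\R^n$ be the Newton polytope of $f_m$. The letter $I$ always denotes a subset of $\{1,\dots,n\}$ with $2k$ elements, $\hat I$ its complement, and $p_I:\R^n\to\R^I$ the projection; we put $\Log_I=p_I\circ\Log$. Define $\iota_1,\iota_2:\R^n\to\R^{2n-2k}$ by $\iota_1(a)=(a_I,a_{\hat I},0)$ and $\iota_2(a)=(a_I,0,a_{\hat I})$, and set
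$$\alpha_I=\MV(\iota_1\Delta_1,\dots,\iota_1\Delta_{n-k},\iota_2\Delta_1,\dots,\iota_2\Delta_{n-k}),$$
where mixed volumes in $\R^d$ are normalised by $\MV(Q,\dots,Q)=d!\Vol(Q)$. The multivolumes of $V$ are
$$\MVol(V)=\int_{\R^n}\#\big(V\cap\Log^{-1}(x)\big)\,d\Hm^{2k}(x),\qquad \MVol_I(V)=\int_{\R^I}N_I(x)\,dx,$$
where $N_I(x)=\#(V\cap\Log_I^{-1}(x))$, and the projected parts of the volume are
$$P_I(V)=\int_{\R^I}\#\big(\A(V)\cap p_I^{-1}(x)\big)\,dx.$$
A \emph{symmetry} of $V$ is a map $z\mapsto uz$ or $z\mapsto u\bar z$, with $u\in\T^n=(S^1)^n$, which sends $V$ onto itself.

\begin{theorem}[{Nisse \cite[Theorems 4.1 and 5.5]{Nis26a}}]\label{thm:main}
Let $V\subset(\C^*)^n$ be a smooth complete intersection of dimension $k$, $n\ge2k$, and let $\Gamma$ be a finite group of symmetries of $V$, possibly trivial. Then
\begin{equation}\label{eq:upper}
|\Gamma|\,\Hm^{2k}(\A(V))\le\MVol(V)\le\sum_I\MVol_I(V)\le\pi^{2k}\sum_I\alpha_I
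\end{equation}
and
\begin{equation}\label{eq:lower}
\Hm^{2k}(\A(V))\ge\Big(\sum_I\Vol\big(p_I(\A(V))\big)^2\Big)^{1/2}.
\end{equation}
Moreover $|\Gamma|\,P_I(V)\le\MVol_I(V)\le\pi^{2k}\alpha_I$ for every $I$.
\end{theorem}

The proof in \cite{Nis26a} works with almost every point of the target of each map, and this requires three separate arguments. The amoeba is treated as a rectifiable set, with approximate tangent planes and the area formula for such sets. The fibres of the argument map are counted over the regular values given by Sard's theorem, by proving that a real system is nondegenerate and transferring this to its complexification. Finally, the fixed points of $\Gamma$ are discarded by Kobayashi's theorem on isometries and an estimate of Hausdorff measure.

We work instead with every point of $V$ at which the relevant Jacobian is positive, and none of the three arguments is needed. The amoeba is replaced by a subset $E\subset V$ with one point in each fibre. Then \eqref{eq:lower} is the triangle inequality, and the factor $|\Gamma|$ counts disjoint translates of the noncritical part of $E$. The nondegeneracy argument is replaced by the remark that a complex subspace containing the tangent space of the compact torus is the whole space. As the equations $f_m$ are never differentiated, the same proof gives the estimate for every variety of pure dimension $k$, singular or not (Corollary \ref{cor:singular}).

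The remaining ideas are taken from earlier work. The use of arguments modulo $\pi$ and of the conjugate variety is Mikhalkin's \cite[Section 2]{Mik17}. The mixed volumes $\alpha_I$ and the system which they count are Nisse's, and we quote Bernstein's theorem in the same form as he does. The map $(z,w)\mapsto z/w$ of Section \ref{sec:counting} occurs for $n=2k$ in \cite[Lemma 6.1]{Nis26a}, where it is studied through generic smoothness. The reduction to coordinate projections and the integration over a set on which $\Log$ is injective go back to \cite[Section 3]{MN13}.

When $n=2k$ and $\Gamma$ is trivial, \eqref{eq:upper} misses Mikhalkin's bound by a factor $2$. This factor is topological, and the same point of view gives it quickly, together with its refinement by $\Gamma$.

\begin{theorem}[{Nisse \cite[Theorems 5.9 and 5.15]{Nis26a}}]\label{thm:div}
Let $V\subset(\C^*)^n$ be a smooth algebraic variety of pure dimension $k$, $n\ge2k$, and let $\Gamma$ be a finite group of symmetries of $V$. If $k=1$, assume that all elements of $\Gamma$ are holomorphic. Then, for every $I$ and almost every $x\in\R^I$, the number $N_I(x)$ is a multiple of $2|\Gamma|$. In particular $2|\Gamma|\Vol(p_I(\A(V)))\le\MVol_I(V)$.
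\end{theorem}

In \cite{Nis26a} the divisibility is obtained from topological dimension theory and the mod $2$ degree on a quotient manifold. The case $n>2k$ has a separate proof there, for generically finite projections. We treat all cases at once by counting the arcs over a segment. This is the classical device behind the mod $2$ degree \cite[Section 4]{Mil65}; a cobordism proof for $n=2k$ and a single conjugation is given in \cite{Nis26b}. The results of \cite{Nis26a} on maximal volume and on linear spaces are not considered here.

\subsection*{Organisation of the paper}
Section \ref{sec:notation} recalls the two classical theorems which we use and computes at one point of $V$. Section \ref{sec:counting} bounds $\MVol_I(V)$, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main} and extends it to singular varieties. Theorem \ref{thm:div}, on which nothing else depends, is proved in Section \ref{sec:div}.

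\section{Notation and two pointwise facts}\label{sec:notation}

The \emph{area formula} \cite[3.2.3 and 3.2.46]{Fed69} states that, for a smooth map $F:X\to Y$ of Riemannian manifolds with $d=\dim X\le\dim Y$ and a Borel set $S\subset X$,
\begin{equation}\label{eq:area}
\int_SJ(F)=\int_Y\#\big(S\cap F^{-1}(y)\big)\,d\Hm^d(y).
\end{equation}
Here $J(F)=\det(dF^t\,dF)^{1/2}$, and the left-hand integral is taken against the Riemannian volume. \emph{Bernstein's theorem} \cite{Ber75} states that $d$ nonzero Laurent polynomials in $d$ variables, with Newton polytopes $Q_1,\dots,Q_d$, have at most $\MV(Q_1,\dots,Q_d)$ isolated common zeros in $(\C^*)^d$. Nonisolated zeros may be present as well; see \cite[Theorem 2.9]{MS19}.

We give $(\C^*)^n$ and its submanifolds the metric $\sum_j|dz_j/z_j|^2$. A symmetry $g$ is then an isometry of $V$ with $\Log\circ g=\Log$, and the compact torus $\T^I\subset(\C^*)^I$ has volume $(2\pi)^{2k}$. Write $J=J(\Log|_V)$ and $J_I=J(\Log_I|_V)$. By \eqref{eq:area} we have $\MVol(V)=\int_VJ$ and $\MVol_I(V)=\int_VJ_I$, and the Cauchy--Binet formula reads
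\begin{equation}\label{eq:cb}
J=\Big(\sum_IJ_I^2\Big)^{1/2}.
\end{equation}
The arguments modulo $\pi$ of the coordinates in $I$ are recorded by the rolled coamoeba map
$$\rho_I:V\to\T^I,\qquad\rho_I(z)=(z_j/\bar z_j)_{j\in I}=(e^{2i\arg z_j})_{j\in I}.$$
Part (a) of the next lemma is known, see \cite[Proposition 3.1]{MN15} and \cite[Lemma 4]{Mik17}. Multiplication by $i$ is used in a similar way, for critical points, in \cite[Section 3.3]{Mik17}.

\begin{lemma}\label{lem:point}
Let $z\in V$.

(a) One has $J(\rho_I)(z)=2^{2k}J_I(z)$.

(b) If a symmetry $g\ne\mathrm{id}$ fixes $z$, then $g$ is antiholomorphic and $d\Log$ has rank at most $k$ on $T_zV$. In particular $J(z)=0$.
\end{lemma}

\begin{proof}
(a) The form $dz_j/z_j=d\log|z_j|+i\,d\arg z_j$ is complex linear, so $(d\arg z_j)(iv)=(d\log|z_j|)(v)$. In angular coordinates on $\T^I$ this says that $d\rho_I(iv)=2\,d\Log_I(v)$, and $v\mapsto iv$ is an isometry of $T_zV$.

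(b) The equation $uz=z$ forces $u=1$. Hence $g$ has the form $w\mapsto u\bar w$, and $dg$ is an antilinear involution of $T_zV$. Multiplication by $i$ exchanges its two eigenspaces, so each has real dimension $k$. Since $d\Log\circ dg=d\Log$, the eigenspace for $-1$ lies in the kernel of $d\Log$.
\end{proof}

\section{Counting the noncritical points of a fibre}\label{sec:counting}

\begin{proposition}\label{prop:fibre}
Every fibre of $\rho_I$ contains at most $\alpha_I$ points at which $J_I>0$. Consequently $\MVol_I(V)\le\pi^{2k}\alpha_I$.
\end{proposition}

\begin{proof}
The conjugate $\bar V=\{\bar z:z\in V\}$ is the zero set of the polynomials $\bar f_m$ with conjugate coefficients. The map
$$q:V\times\bar V\to(\C^*)^I,\qquad q(z,w)=(z_j/w_j)_{j\in I},$$
is a holomorphic map between complex manifolds of dimension $2k$, and $\rho_I(z)=q(z,\bar z)$.

Fix $\varepsilon\in\T^I$, and let $\rho_I(z)=\varepsilon$ and $J_I(z)>0$. By Lemma \ref{lem:point}(a) the image of $d\rho_I$ at $z$ is $T_\varepsilon\T^I=\prod_{j\in I}\R\,i\varepsilon_j$. The image of $dq$ at $(z,\bar z)$ is a complex subspace containing this space, hence it is all of $\C^I$. By the inverse function theorem, $(z,\bar z)$ is an isolated point of $q^{-1}(\varepsilon)$.

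The substitution $w_I=z_I/\varepsilon$ identifies $q^{-1}(\varepsilon)$ with the set of solutions $(z_I,z_{\hat I},w_{\hat I})\in(\C^*)^{2n-2k}$ of
$$f_m(z_I,z_{\hat I})=0,\qquad\bar f_m(z_I/\varepsilon,w_{\hat I})=0,\qquad m=1,\dots,n-k.$$
The Newton polytopes of these equations are $\iota_1\Delta_m$ and $\iota_2\Delta_m$, so there are at most $\alpha_I$ isolated solutions by Bernstein's theorem. This proves the first assertion. Now Lemma \ref{lem:point}(a) and \eqref{eq:area} give
\[
2^{2k}\MVol_I(V)=\int_{\{J_I>0\}}J(\rho_I)\le(2\pi)^{2k}\alpha_I.\qedhere
\]
\end{proof}

\section{Proof of the main estimate}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Order $\C^n=\R^{2n}$ lexicographically. Each nonempty fibre of $\Log|_V$ is compact and so has a least point; let $E$ be the set of these points. It is a Borel set, because $V\setminus E$ is the first projection of the $\sigma$-compact set $\{(z,w)\in V\times V:\Log z=\Log w,\ w<z\}$. Since $\Log$ maps $E$ bijectively onto $\A(V)$, the area formula for $\Log$ and for $\Log_I$ gives
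$$\Hm^{2k}(\A(V))=\int_EJ,\qquad P_I(V)=\int_EJ_I .$$
By \eqref{eq:cb} and the triangle inequality for the integral of the vector $(J_I)_I$, we get $\Hm^{2k}(\A(V))\ge(\sum_IP_I(V)^2)^{1/2}$. As $P_I(V)\ge\Vol(p_I(\A(V)))$, this proves \eqref{eq:lower}.

The translates of $E\cap\{J>0\}$ by the elements of $\Gamma$ are pairwise disjoint. Indeed, if $gz=g'z'$ with $z,z'$ in this set, then $\Log z=\Log z'$, so $z=z'$, and then $g=g'$ by Lemma \ref{lem:point}(b). The volume of $V$ and the functions $J$ and $J_I$ are $\Gamma$-invariant, and both functions vanish outside $\{J>0\}$. Hence
$$|\Gamma|\int_EJ\le\int_VJ=\MVol(V),\qquad|\Gamma|\int_EJ_I\le\int_VJ_I=\MVol_I(V).$$
These are the first inequality of \eqref{eq:upper} and the bound for $P_I(V)$. The second inequality of \eqref{eq:upper} holds because $J\le\sum_IJ_I$ by \eqref{eq:cb}, and the remaining assertions are Proposition \ref{prop:fibre}.
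\end{proof}

The independence of the differentials $df_m$ served only to make $V$ a manifold, and it can be dropped.

\begin{corollary}\label{cor:singular}
Let $V\subset(\C^*)^n$ be any algebraic variety of pure dimension $k$, $n\ge2k$. There are Laurent polynomials $f_1,\dots,f_{n-k}$ such that $V$ is a union of irreducible components of their zero set $Z$. For every such choice the inequalities of Theorem \ref{thm:main} hold.
\end{corollary}

\begin{proof}
Choose the $f_m$ successively in the ideal of $V$, so that $f_m$ vanishes identically on no component of $\{f_1=\dots=f_{m-1}=0\}$. This is possible because, inductively, these components have dimension $n-m+1>k$. Then $Z$ has pure dimension $k$ and contains $V$, which proves the first assertion.

For any choice as in the statement, let $V^{\mathrm{sm}}$ be the smooth locus of $V$, and let $U$ be obtained from it by removing the other components of $Z$. The set $V\setminus U$ is algebraic of dimension less than $k$, so it is $\Hm^{2k}$-null, as are its images under the Lipschitz maps $\Log$ and $\Log_I$. Removing any part of it therefore changes none of the volumes in question. The proof of Proposition \ref{prop:fibre} applies to $U$, which is a complex manifold of dimension $k$ and is open in $Z$. The proof of Theorem \ref{thm:main} applies with $E\cap V^{\mathrm{sm}}$ in place of $E$, since $\Gamma$ preserves $V^{\mathrm{sm}}$.
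\end{proof}

\section{Divisibility of the fibres}\label{sec:div}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Write $\R^I=\R^{2k-1}\times\R$ and let $\lambda$ be the first component of $\Log_I$. Let $W$ be the Zariski closure of $V$ in $(\C^*)^I\times(\mathbb P^1)^{\hat I}$, so that $\Log_I$ is defined and proper on $W$; for $n=2k$ we have $W=V$. The set $W\setminus V$ is a finite union of manifolds of real dimension at most $2k-2$, so $\lambda(W\setminus V)$ is null in $\R^{2k-1}$. Also $p_I(\A(V))$ has finite measure, by Corollary \ref{cor:singular}. By the theorems of Sard and Fubini, almost every $x=(y,t)$ therefore has three properties: $x$ is a regular value of $\Log_I|_V$; $y$ is a regular value of $\lambda|_V$ lying outside $\lambda(W\setminus V)$; and $(y,t')\notin p_I(\A(V))$ for some $t'>t$.

For such a point, the set
$$C=V\cap\Log_I^{-1}(\{y\}\times[t,t'])=W\cap\Log_I^{-1}(\{y\}\times[t,t'])$$
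is a compact one-dimensional manifold whose boundary is the fibre over $x$. It is thus a finite disjoint union of circles and closed arcs \cite[Appendix]{Mil65}, and $N_I(x)$ is twice the number of arcs.

The group $\Gamma$ preserves $C$, and no element other than the identity fixes a point of $C$. This follows from Lemma \ref{lem:point}(b): for $k=1$ the elements of $\Gamma$ are holomorphic, and for $k\ge2$ the rank of $d(\Log|_V)$ at the points of $C$ is at least $2k-1>k$. Since every continuous map of a closed arc to itself has a fixed point, $\Gamma$ permutes the arcs freely, and their number is a multiple of $|\Gamma|$. In particular $N_I\ge2|\Gamma|$ almost everywhere on $p_I(\A(V))$, and integration gives the last assertion.
\end{proof}

For a smooth complete intersection with $n=2k$, and $\Gamma$ as in Theorem \ref{thm:div}, the two theorems together give
$$\Vol(\A(V))\le\frac{\pi^{2k}}{2|\Gamma|}\MV(\Delta_1,\dots,\Delta_k,\Delta_1,\dots,\Delta_k).$$
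For trivial $\Gamma$ this is the mixed volume bound of \cite{Mik17}, and of \cite{PR04} when $k=1$. For a real variety with $k\ge2$, the group generated by complex conjugation yields the factor $\frac14$ of \cite[Corollary 5.10]{Nis26a}.

\end{document}
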